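\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{Regret-free likelihood ratio and empirical Bernstein inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite-sample bounds for maximized likelihood ratios and self-normalized sums usually pay the regret of an online algorithm, which is of order $d\log n$ for $d$ parameters and is a log-determinant in Hilbert spaces. We show that, for independent observations, the regret can be replaced by the dimension. Our main theorem states that independent, nonnegative, random concave functions $f_1,\dots,f_n$ on a convex subset of $\R^d$ satisfy
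\[
\E\sup_\theta\prod_{i}f_i(\theta)^t\le(1-t)^{-d}\sup_\theta\Big(\E\prod_i f_i(\theta)\Big)^t,\qquad 0<t<1.
\]
No boundedness or smoothness is assumed, and no moment beyond the first. Hence the log-likelihood ratio of any convex model, and the KL-inf statistic of any $d$ moment constraints, have at most the exponential moments of a gamma variable of shape $d$, at every sample size. We deduce a tuning-free multivariate empirical Bernstein inequality for heavy-tailed data, in both the batch and the sequential setting. A second theorem gives a fully empirical self-normalized inequality in 2-smooth Banach spaces, governed by an empirical effective dimension and with asymptotically exact constants.
\end{abstract}

\section{Introduction}

An empirical Bernstein inequality bounds the error of a sample mean in terms of the sample variance. For bounded scalars, such inequalities go back to \cite{AMS,MP}, and versions with a sharp leading constant appear in \cite{WR}. Martinez-Taboada and Ramdas \cite{MR} carried them to 2-smooth Banach spaces, where they match the first order term of the oracle inequality of Pinelis \cite{Pinelis}, and they named self-normalized bounds among the next targets. Their confidence sets are balls whose radius is set by the total variance. The central limit theorem suggests that one should ask for more: a set whose width in each direction is set by the sample variance in that direction.

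A natural way to obtain such sets is to bet against each candidate mean and to record the wealth of the best bet in hindsight. This wealth is a maximized likelihood ratio. By the theorems of Wilks \cite{Wilks} and Owen \cite{Owen}, its logarithm is asymptotically $\chi^2_d/2$ for a fixed regular law in dimension $d$. Its standard finite-sample calibration, however, adds the regret of an online algorithm, which is of order $d\log n$. The resulting sets do not even shrink at the rate $n^{-1/2}$. For a single affine parameter, it was conjectured in 2003 that the regret can be dropped \cite{WZ}, and this was proved only recently \cite{Ming}.

This paper removes the regret in every dimension, and for every family that is concave in its parameter.

\subsection{Our contributions}

Our main result is the inequality displayed in the abstract (Theorem~\ref{thm:main}). It shows that the log-likelihood ratio of any $d$-dimensional concave family is at most
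\[
d+\sqrt{2d\log(1/\alpha)}+\log(1/\alpha)
\]
with probability $1-\alpha$, whatever the sample size and the laws of the independent observations (Corollary~\ref{cor:lr}). The threshold that we obtain is within a factor two of the best possible for all $d$ and $\alpha$, and the factor tends to one as $\alpha\to0$.

For means in $\R^d$, the theorem yields a closed-form empirical Bernstein inequality that holds in all directions at once (Corollary~\ref{cor:eb}). It needs only a bound on one moment of order $p>1$, in an arbitrary norm, and it has no tuning parameter.

For bounded observations in a 2-smooth Banach space, we prove a self-normalized inequality in which $d$ is replaced by an effective dimension computed from the sample (Theorem~\ref{thm:banach} and Corollary~\ref{cor:banach}). Its constants are asymptotically those of the chi-square law. For iid data, both theorems lead to confidence sequences, the second one in Hilbert spaces (Corollary~\ref{cor:seq}).

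The two proofs share one idea. Regret is incurred at all scales of time from $1$ to $n$, which is where the factor $\log n$ comes from. Independent observations may be processed in any order, so we hand the bettor a \emph{randomly chosen} constant fraction of them for free. Only a bounded range of scales then remains. The work lies in showing that a random subsample is informative about the full sample, on average, for every data set. In Theorem~\ref{thm:main} this follows from the observation that thinning the sample acts on the likelihood as a contraction of the parameter set.

\subsection{Related Work}

\subsubsection*{Likelihood ratios at finite sample sizes}
The two closest results are special cases. R.~Agrawal \cite{RAgrawal} proved our bound for the multinomial family, by an algebraic argument particular to that family. Ming, Ramdas, Shen, Wang and Waudby-Smith \cite{Ming} treated one affine parameter using demi-supermartingales. Their tail bound is stronger than ours in that case, and we borrow the term ``regret-free'' from them. For general concave families, the bounds we know of come from the regret of universal portfolios and their relatives \cite{Cover,BK,HAK,AKJ,OJ}. Outside this class a logarithm may be unavoidable, as it is in logistic regression with an arbitrary design \cite{CPZ}.

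\subsubsection*{Multivariate empirical and self-normalized inequalities}
Self-normalized empirical Bernstein inequalities in $\R^d$ were given in \cite{WWR,CR}, with a condition number or a log-determinant in the threshold. Janz \cite{Janz} proved a self-normalized Bennett inequality in Hilbert spaces, in terms of the predictable covariance and its log-determinant. For sub-Gaussian vectors with a known variance proxy, Ramdas and Martinez-Taboada \cite{RM} constructed valid ellipsoids that attain the exact chi-square quantile in the limit for a fixed law and dimension. They are tighter than our sets in that limit; their extension to heavy tails is scalar. All of these works, like \cite{MR}, allow martingale dependence. We require independence, and Section~\ref{sec:sharp} shows that the martingale property is not enough for our conclusions.

\subsubsection*{Techniques that we borrow}
The proof of Theorem~\ref{thm:main} uses partial Bayes factors averaged over training samples. These appear in Bayesian model choice \cite{BP}, and averaging over splits is also used in universal inference \cite{WRB}. The contraction of the parameter set comes from Blum and Kalai \cite{BK}. The proof of Theorem~\ref{thm:banach} turns a regret bound into a tail bound, as in \cite{RS}, and uses ridge leverage scores \cite{AM}. Euclidean leverage scores under subsampling were studied in \cite{Cohen}. The reverse martingale argument behind our confidence sequences is from \cite{Manole}.

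\subsection{Paper outline}
Section~\ref{sec:prelim} collects the tools that we need, and Section~\ref{sec:existing} recalls the existing calibrations of likelihood ratios. Section~\ref{sec:results} states our results and discusses their sharpness. Sections~\ref{sec:proof1} and~\ref{sec:proof2} prove the two theorems, and Section~\ref{sec:conclusion} concludes. The lemmas and corollaries are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gamma thresholds and a maximal inequality}

For $d>0$ and $\alpha\in(0,1)$, write $L=\log(1/\alpha)$ and define
\begin{equation}\label{eq:kappa}
\kappa_d(\alpha)=\min_{0<t<1}\frac{L-d\log(1-t)}{t}.
\end{equation}
By Markov's inequality, if $\E e^{tZ}\le(1-t)^{-d}$ for all $t\in(0,1)$, then $\Pb(Z>\kappa_d(\alpha))\le\alpha$. Using $-\log(1-t)\le t+t^2/(2-2t)$ at $t=\sqrt{2L}/(\sqrt d+\sqrt{2L})$ gives
\[
\kappa_d(\alpha)\le d+\sqrt{2dL}+L .
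\]

\begin{fact}[see \cite{Manole}]\label{fact:reverse}
Let $P_n$ be the empirical measure of the first $n$ terms of an iid sequence. Let $\Psi$ be a convex, $[0,\infty]$-valued function of finitely supported probability measures, such that each $\Psi(P_n)$ is measurable. For $m\ge1$ and $x>0$,
\[
\Pb\big(\exists n\ge m:\Psi(P_n)\ge x\big)\le\E[\Psi(P_m)]/x.
\]
\end{fact}

Indeed, $P_n$ is the average of the empirical measures of its subsamples of size $m$. So $\Psi(P_n)$ is at most a U-statistic with mean $\E\Psi(P_m)$. U-statistics form a reverse martingale, and Doob's inequality applies.

\subsection{2-smooth Banach spaces and effective dimension}

A Banach space $\X\ne\{0\}$ is $(2,D)$-smooth if $\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2D^2\|y\|^2$ for all $x,y\in\X$. This forces $D\ge1$. Hilbert spaces have $D=1$, and $L^p$ spaces with $2\le p<\infty$ have $D=\sqrt{p-1}$. We write $\|\cdot\|_*$ for the norm of the dual $\X^*$. The next lemma is standard \cite{Pinelis,BCL}.

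\begin{lemma}\label{lem:smooth}
Let $\X$ be $(2,D)$-smooth.
\begin{itemize}
\item[(i)] For $x,y_1,\dots,y_n\in\X$ and independent centered real random variables $\xi_j$,
\[
\E\Big\|x+\sum_j\xi_jy_j\Big\|^2\le\|x\|^2+D^2\sum_j\|y_j\|^2\,\E\xi_j^2 .
\]
\item[(ii)] For $\lambda,\nu\in\X^*$, the function $r\mapsto D^2\|\lambda+r\nu\|_*^2-r^2\|\nu\|_*^2$ is convex on $\R$.
\end{itemize}
\end{lemma}

\begin{definition}
The \emph{effective dimension} of $y=(y_1,\dots,y_n)\in\X^n$ at level $\rho>0$ is
\[
d_\rho(y)=\sum_{i=1}^nh_i(y),\qquad h_i(y)=\min_{a\in\R^n}\Big\{\sum_ja_j^2+\frac1\rho\Big\|y_i-\sum_ja_jy_j\Big\|^2\Big\}.
\]
\end{definition}

Each $h_i$ is the value of a ridge regression of one observation on the whole sample.

\begin{lemma}\label{lem:dim}
\begin{itemize}
\item[(i)] $d_\rho(y)\le\min\{\dim\X,\ \sum_i\|y_i\|^2/\rho\}$.
\item[(ii)] In a Hilbert space, $d_\rho(y)=\tr[V(V+\rho I)^{-1}]$, where $V=\sum_iy_i\otimes y_i$.
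\item[(iii)] If $\bar y$ is the average of the $y_i$, then $d_\rho(y)\le d_\rho(y_1-\bar y,\dots,y_n-\bar y)+1$.
\end{itemize}
\end{lemma}

\section{Likelihood ratios and regret}\label{sec:existing}

\subsection{Concave families}\label{sec:examples}

\begin{definition}
Let $X_1,\dots,X_n$ be independent, and let $\Theta\subseteq\R^d$ be nonempty and convex. A \emph{concave family} on $\Theta$ consists of functions $f_i(\theta)=f_i(\theta,X_i)\in[0,\infty)$ that are concave in $\theta$ for each value of $X_i$, and measurable and integrable for each $\theta$. Its \emph{log-likelihood ratio} is
\[
\ell_n=\sup_{\theta\in\Theta}\sum_{i=1}^n\log f_i(\theta).
\]
\end{definition}

We have three examples in mind. In each of them $\E f_i(\theta)\le1$.

\emph{Convex models.} Suppose that $X_i$ has density $p_i(\cdot\,;\theta_0)$, where $p_i(x;\theta)$ is affine in $\theta$. With $f_i(\theta)=p_i(X_i;\theta)/p_i(X_i;\theta_0)$, the statistic $2\ell_n$ is that of Wilks. Multinomials and mixtures with known components are of this form.

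\emph{Moment constraints.} Suppose that $\E g(X_i)\le0$ coordinatewise, where $g$ takes values in $\R^d$. Let $f_i(\theta)=1+\ip{\theta}{g(X_i)}$, and let $\Theta$ be the set of $\theta\in[0,\infty)^d$ for which $1+\ip\theta{g}\ge0$ on the sample space. For an equality constraint, the sign restriction on that coordinate is dropped. Then $\ell_n/n$ is the dual form of the KL-inf statistic \cite{HT,AKJ}, a version of empirical likelihood that may place mass outside the sample.

\emph{Portfolios.} If $X_i\in[0,\infty)^{d+1}$ has coordinates of mean at most one and $\Theta$ is the $d$-dimensional simplex, then $f_i(\theta)=\ip\theta{X_i}$ makes $\ell_n$ the log-wealth of the best constant rebalanced portfolio.

\subsection{The regret bound}

Let $\Theta$ be compact with nonempty interior, and put $p=\prod_if_i$. Fix $\theta^*\in\Theta$ and $s\in(0,1)$. The set $(1-s)\theta^*+s\Theta$ carries a fraction $s^d$ of the volume of $\Theta$, and on it $p\ge(1-s)^np(\theta^*)$. With $s=1/(n+1)$, it follows that $\sup p$ is at most $e(n+1)^d$ times the average of $p$ over $\Theta$. If $\E p(\theta)\le1$ for all $\theta$, Markov's inequality gives \cite{BK,HAK,AKJ}
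\begin{equation}\label{eq:regret}
\Pb\big(\ell_n>d\log(n+1)+1+\log(1/\alpha)\big)\le\alpha .
\end{equation}
Better priors halve the coefficient of $\log n$ on the simplex. Our proof uses the same contraction, but with $s$ of constant order.

\subsection{Two regret-free cases}

For independent nonnegative $E_i$ with means at most one, and $f_i(\theta)=1-\theta+\theta E_i$ on $[0,1]$, it is shown in \cite{Ming} that $\Pb(\ell_n\ge x)\le e^{-x}$. This integrates to $\E e^{t\ell_n}\le(1-t)^{-1}$. For the multinomial on $d+1$ points, \cite{RAgrawal} shows that $\E e^{t\ell_n}\le(1-t)^{-d}$. We now show that this inequality requires neither kind of structure.

\section{Regret-free concentration}\label{sec:results}

\begin{theorem}\label{thm:main}
For every concave family on $\Theta\subseteq\R^d$ and every $t\in(0,1)$,
\[
\E\Big[\sup_{\theta\in\Theta}\prod_{i=1}^nf_i(\theta)^t\Big]\le\frac1{(1-t)^d}\ \sup_{\theta\in\Theta}\Big(\E\prod_{i=1}^nf_i(\theta)\Big)^t .
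\]
\end{theorem}

The proof is in Section~\ref{sec:proof1}. Independence and the inequality between arithmetic and geometric means give the following at once.

\begin{corollary}[Regret-free likelihood ratio inequality]\label{cor:lr}
If a concave family satisfies $\frac1n\sum_i\E f_i(\theta)\le1$ for all $\theta$, then for all $t,\alpha\in(0,1)$,
\[
\E e^{t\ell_n}\le(1-t)^{-d}\qquad\text{and}\qquad\Pb\big(\ell_n>\kappa_d(\alpha)\big)\le\alpha .
\]
\end{corollary}

The right-hand side of the first inequality is the moment generating function of $\chi^2_{2d}/2$. Thus doubling the degrees of freedom in Wilks' limit gives a bound on exponential moments that is valid for every $n$. The true parameter may lie on the boundary, and the Fisher information may be singular or infinite. For $d=10$, $n=10^4$ and $\alpha=0.05$, the threshold \eqref{eq:regret} is $96.1$, ours is $19.9$, and the asymptotic threshold is $9.2$.

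\subsection{Fixed sample size empirical Bernstein confidence sets}

Let $\bar X$ be the sample mean, and let $\hat\sigma^2(v)=\frac1n\sum_i\ip v{X_i-\bar X}^2$ be the sample variance in the direction $v$.

\begin{corollary}[Empirical Bernstein in all directions]\label{cor:eb}
Let $X_1,\dots,X_n$ be independent and integrable in $\R^d$, and let $\mu=\frac1n\sum_i\E X_i$.
\begin{itemize}
\item[(i)] Suppose that $\frac1n\sum_i\E\|X_i-\mu\|^p\le B^p$ for some norm, some $B>0$ and some $p\in(1,\infty)$. Let $\delta=\kappa_{d+1}(\alpha)/n$, and assume $\delta<1$. With probability at least $1-\alpha$, simultaneously for all $v\in\R^d$,
\[
|\ip v{\bar X-\mu}|\le\frac{\hat\sigma(v)\sqrt{2\delta}+B\|v\|_*\,\delta^{1-1/p}}{1-\delta}.
\]
\item[(ii)] Suppose that the $X_i$ lie in a compact convex set $K$, and let $\delta=\kappa_d(\alpha)/n$. With probability at least $1-\alpha$, simultaneously for all $v\in\R^d$,
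\[
\ip v{\bar X-\mu}\le\hat\sigma(v)\sqrt{2\delta}+\delta\max_{x\in K}\ip v{\bar X-x}.
\]
\end{itemize}
\end{corollary}

Part (i) is valid even when the variance is infinite. When $p>2$, the supplied bound $B$ affects only a term of order $o(n^{-1/2})$. In part (ii), the confidence set is the Minkowski sum of Hotelling's ellipsoid and $\delta(K-\bar X)$, so it is affine equivariant. Neither part involves a condition number or a pilot sample.

\subsection{Confidence sets in 2-smooth Banach spaces}

Theorem~\ref{thm:main} says nothing when $d=\infty$, and its exponent is twice the asymptotic one. For bounded observations, the next theorem addresses both points.

\begin{theorem}\label{thm:banach}
Let $X_1,\dots,X_n$ be independent in a separable $(2,D)$-smooth Banach space, with common mean $\mu$. Put $Y_i=X_i-\mu$, and assume $\|Y_i\|\le B$ for some $B>0$. Fix $\epsilon\in(0,1/2]$ and $\rho\ge(DB/\epsilon)^2$, set $c=1/(1-\epsilon)$, and define
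\[
G=\sup_{\|v\|_*\le\epsilon/B}\Big\{\sum_{i=1}^n\ip v{Y_i}-\frac12\sum_{i=1}^n\ip v{Y_i}^2-\frac{\rho D^2}2\|v\|_*^2\Big\}.
\]
Then, for every $t\in(0,1)$,
\begin{equation}\label{eq:banach}
\E\Big[e^{tG/c^2}\,(1-t)^{c^2d_\rho(Y)/2}\Big]\le1 .
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proof2}. In a Hilbert space, and when the constraint on $v$ is inactive, $2G$ is the self-normalized statistic $\|(V+\rho I)^{-1/2}\sum_iY_i\|^2$, with $V=\sum_iY_i\otimes Y_i$. The penalty $\tr[V(V+\rho I)^{-1}]$ never exceeds $\log\det(I+V/\rho)$. An eigenvalue $\sigma$ of $V$ contributes at most $1$ to the former and $\log(1+\sigma/\rho)$ to the latter.

From here on, $(w_j)_{j\ge1}$ is a fixed sequence of positive numbers that sum to one.

\begin{corollary}[Self-normalized empirical Bernstein in smooth Banach spaces]\label{cor:banach}
In the setting of Theorem~\ref{thm:banach}, let
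\[
J=\big\lceil d_\rho(X_1-\bar X,\dots,X_n-\bar X)\big\rceil+1,\qquad\delta=\kappa_{J/2}(\alpha w_J)/n .
\]
With probability at least $1-\alpha$, simultaneously for all $v\in\X^*$,
\begin{equation}\label{eq:ellipsoid}
|\ip v{\bar X-\mu}|\le c^3\sqrt{2\delta\Big(\hat\sigma^2(v)+\frac{\rho D^2}n\|v\|_*^2\Big)}+\frac{c^5B\delta}\epsilon\|v\|_* .
\end{equation}
If $\dim\X=d<\infty$, one may take $\delta=\kappa_{d/2}(\alpha)/n$ instead.
\end{corollary}

Every term on the right-hand side of \eqref{eq:ellipsoid} is observable. Note that $2\kappa_{d/2}(\alpha)\le d+2\sqrt{dL}+2L$, which is the bound of Laurent and Massart \cite{LM} on the $\chi_d^2$ quantile.

\subsection{Anytime valid confidence sequences}

\begin{corollary}\label{cor:seq}
Let $X_1,X_2,\dots$ be iid.
\begin{itemize}
\item[(i)] Let $f_i(\theta)=f(\theta,X_i)$ be a concave family with $\E f_i(\theta)\le1$. Fix $\eta>1$, and put $k(n)=1+\lfloor\log_\eta n\rfloor$. With probability at least $1-\alpha$,
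\[
\ell_n\le\eta\,\kappa_d(\alpha w_{k(n)})\qquad\text{for all }n\ge1 .
\]
Likewise, Corollary~\ref{cor:eb} holds simultaneously over $n$ once $\kappa_\bullet(\alpha)$ is replaced by $\eta\kappa_\bullet(\alpha w_{k(n)})$.
\item[(ii)] Let the $X_i$ lie in a separable Hilbert space, with mean $\mu$ and $\|X_i-\mu\|\le B$. Fix $m\ge1$, $\epsilon\in(0,1/2]$ and $\tau\ge B^2/(\epsilon^2m)$. With probability at least $1-\alpha$, the bound \eqref{eq:ellipsoid} holds for all $n\ge m$, with $\rho=n\tau$ and $\delta=\kappa_{J/2}(\alpha w_J)/m$.
\end{itemize}
\end{corollary}

With $w_k\propto1/(k\log^2(k+1))$, the threshold in (i) is $(\eta+o(1))\log\log n$. For $p>2$, the width in any direction of positive variance then matches the law of the iterated logarithm, up to the factor $\sqrt\eta$. Part (ii) can be applied along geometrically spaced values of $m$ by a union bound.

\subsection{Sharpness}\label{sec:sharp}

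\subsubsection*{The threshold}
Let $\xi_1,\dots,\xi_d$ be independent random signs, and let $A$ be an independent event of probability $\alpha$. On $[-1,1]^d$, take $f_i(\theta)=1+\theta_i\xi_i$ for $i\le d$, and $f_{d+1}=\ind_A/\alpha$. Then $\ell_{d+1}=d\log2+L$ with probability $\alpha$, so no smaller threshold is valid in general. Taking $t=1/2$ in \eqref{eq:kappa} gives $\kappa_d(\alpha)\le2(d\log2+L)$, and $\kappa_d(\alpha)/L\to1$ as $L/d\to\infty$.

The first $d$ factors alone give $\ell_d=d\log2$ surely. Letting $t\to0$ shows that the exponent $d$ in Theorem~\ref{thm:main} cannot be lowered below $d\log2$. In particular, the theorem is false with Wilks' exponent $d/2$.

\subsubsection*{The hypotheses}
Let $\xi_1,\xi_2,\dots$ be independent random signs, and let $f_i(\theta)=1+\theta\xi_i$ on $[-1,1]$. Pinsker's inequality gives $\ell_n\ge(\sum_{i\le n}\xi_i)^2/(2n)$, so $\ell_n$ eventually exceeds any level $x$. Set $f_i=1$ after the first time that it does. The products remain martingales, yet $\Pb(\ell_n>x)\to1$. Hence independence cannot be weakened to martingale dependence.

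Concavity cannot be weakened to log-concavity either. If $U$ is uniform on $[0,1]$, then $f(\theta)=N\ind\{|\theta-U|\le1/(2N)\}$ has mean at most one for each $\theta\in\R$, and its supremum is $N$.

\subsubsection*{The constants in Theorem~\ref{thm:banach}}
The inequality \eqref{eq:banach} can be an equality in the limit.

\begin{proposition}\label{prop:exact}
Let the $X_i$ be iid in the Euclidean space $\R^d$, with invertible covariance and $\|X_i-\mu\|\le B$. Take $\epsilon=n^{-1/4}$ and $\rho=B^2\sqrt n$. For every $t\in(0,1)$, the left-hand side of \eqref{eq:banach} tends to $1$ as $n\to\infty$.
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

We first reduce to a compact parameter set. We then attach a statistic of mean at most one to each subset of the sample. Finally, we show that an average of these statistics dominates a power of the maximized likelihood, for every realization of the data. Write $[n]=\{1,\dots,n\}$ and
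\[
s=1-t,\qquad p_T=\prod_{i\in T}f_i\quad(T\subseteq[n]),\qquad\bar f_i(\theta)=\E f_i(\theta),\qquad M=\sup_{\theta\in\Theta}\prod_{i=1}^n\bar f_i(\theta).
\]
We may assume that $M<\infty$. By independence, the claim is that $\E e^{t\ell_n}\le s^{-d}M^t$.

\subsubsection*{Step 1: Reduction to a convex body}

If $\Theta$ is a point, the claim is Jensen's inequality. Otherwise we pass to the affine hull of $\Theta$, which can only lower $d$, and assume that $\Theta$ has a nonempty interior $\Theta^\circ$.

For $\theta\in\Theta$, $\theta_0\in\Theta^\circ$ and $r\in(0,1)$, the point $(1-r)\theta+r\theta_0$ lies in $\Theta^\circ$, and $p_{[n]}$ is at least $(1-r)^np_{[n]}(\theta)$ there. The supremum may therefore be taken over $\Theta^\circ$. Concave functions are continuous on $\Theta^\circ$, so $\ell_n$ is measurable. By monotone convergence, it suffices to prove the claim with $\Theta$ replaced by a compact convex set $C\subset\Theta^\circ$ of positive volume.

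A nonnegative concave function on $\Theta^\circ$ is either strictly positive or identically zero. If some $\bar f_i$ is zero, then $f_i\equiv0$ almost surely and there is nothing to prove. We may thus assume that each $\bar f_i$ is positive and continuous on $C$.

\subsubsection*{Step 2: A statistic for each training set}

For $T\subseteq[n]$, define
\[
I_T=\int_Cp_T(\theta)\,d\theta,\qquad R_T=\frac1{I_T}\int_Cp_T(\theta)\prod_{i\notin T}\frac{f_i(\theta)}{\bar f_i(\theta)}\,d\theta,
\]
with $R_T=0$ if $I_T=0$. Condition on $(X_i)_{i\in T}$. By independence and Tonelli's theorem, the conditional mean of $R_T$ is $\ind\{I_T>0\}$.

Now let $T$ be a random set that contains each index with probability $s$, independently across indices and of the data. Write $\E_T$ for the average over $T$ with the data held fixed. We have shown that
\begin{equation}\label{eq:evalue}
\E\big[\E_TR_T\big]\le1 .
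\end{equation}

\subsubsection*{Step 3: Thinning the sample contracts the parameter set}

Fix data for which all the $f_i$ are positive on $C$, and fix any $\theta^*\in C$. Put $r_i=f_i/f_i(\theta^*)$. This function is concave and $r_i(\theta^*)=1$, so
\[
t+s\,r_i(\theta)\le r_i(t\theta^*+s\theta).
\]
The left-hand side is the mean of the factor that index $i$ contributes to $\prod_{i\in T}r_i(\theta)$. Hence
\begin{align*}
\E_T\frac{I_T}{p_T(\theta^*)}&=\int_C\prod_{i=1}^n\big(t+s\,r_i(\theta)\big)\,d\theta\le\int_C\prod_{i=1}^nr_i(t\theta^*+s\theta)\,d\theta\\
&=s^{-d}\int_{t\theta^*+sC}\prod_{i=1}^nr_i(\theta)\,d\theta\le s^{-d}\frac{I_{[n]}}{p_{[n]}(\theta^*)},
\end{align*}
where the last inequality holds because $t\theta^*+sC\subseteq C$. Take logarithms and apply Jensen's inequality on the left. Since $\E_T\log p_T(\theta^*)=s\log p_{[n]}(\theta^*)$, we obtain
\begin{equation}\label{eq:key}
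\E_T\log\frac{I_{[n]}}{I_T}\ge t\log p_{[n]}(\theta^*)+d\log s .
\end{equation}

\subsubsection*{Step 4: Concluding the proof}

For the same data, let $\pi$ be the probability measure on $C$ with density $p_{[n]}/I_{[n]}$. By Jensen's inequality,
\[
\log R_T=\log\frac{I_{[n]}}{I_T}+\log\int\prod_{i\notin T}\frac1{\bar f_i}\,d\pi\ge\log\frac{I_{[n]}}{I_T}-\sum_{i\notin T}\int\log\bar f_i\,d\pi .
\]
The measure $\pi$ does not depend on $T$. So the last sum has average $t\int\log\prod_{i=1}^n\bar f_i\,d\pi$, which is at most $t\log M$. Together with \eqref{eq:key}, this gives
\[
\E_TR_T\ge\exp(\E_T\log R_T)\ge s^dM^{-t}\,p_{[n]}(\theta^*)^t .
\]
The left-hand side does not involve $\theta^*$, so $\sup_Cp_{[n]}^t\le s^{-d}M^t\,\E_TR_T$. This inequality also holds, trivially, when some $f_i$ vanishes. Taking expectations and using \eqref{eq:evalue} completes the proof.\qed

\section{Proof of Theorem~\ref{thm:banach}}\label{sec:proof2}

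There is no Lebesgue measure to integrate against, so we bet sequentially, in a random order. The first observations to arrive are used only to shape the regularizer.

\subsubsection*{Step 1: A betting strategy in random order}

Let $U_1,\dots,U_n$ be independent uniform arrival times in $(0,1)$, independent of the data, and write $\E_U$ for the average over them. For $u\in[\epsilon,1]$, define the weights
\[
W_j(u)=\frac{1-t}{c\,\epsilon\,t}\,\ind\{U_j\le\epsilon\}+\ind\{\epsilon<U_j<u\},\qquad\bar W(u)=\E_UW_j(u)=\frac{1-t}{ct}+u-\epsilon .
\]
Since $1-\epsilon=1/c$ and $c\epsilon\le1$, we have
\begin{equation}\label{eq:weights}
\bar W(1)=\frac1{ct},\qquad W_j(u)\le\frac{\bar W(1)}\epsilon,\qquad\int_\epsilon^1\frac{du}{\bar W(u)}=\log\frac1{1-t}.
\end{equation}
Put $\rho'=\rho\bar W(1)$ and $\Lambda=\{\lambda\in\X^*:\|\lambda\|_*\le\epsilon/B\}$, and let
\begin{align*}
F_u(\lambda)&=\sum_{j:\,\epsilon<U_j<u}\ip\lambda{Y_j}-\frac c2\Big(\sum_jW_j(u)\ip\lambda{Y_j}^2+\rho'D^2\|\lambda\|_*^2\Big),\\
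N_u(\nu)&=\sum_jW_j(u)\ip\nu{Y_j}^2+\rho'\|\nu\|_*^2 .
\end{align*}

The function $F_u$ is weak-$*$ upper semicontinuous, so it has a maximizer $\lambda_u$ on the weak-$*$ compact set $\Lambda$. Take $\lambda\in\Lambda$ and $\nu=\lambda-\lambda_u$. By Lemma~\ref{lem:smooth}(ii), the function $r\mapsto F_u(\lambda_u+r\nu)+\frac c2r^2N_u(\nu)$ is concave. Its right derivative at $0$ is nonpositive, so
\begin{equation}\label{eq:strong}
F_u(\lambda)\le F_u(\lambda_u)-\frac c2N_u(\lambda-\lambda_u).
\end{equation}
In particular, $\lambda_u$ is unique and depends continuously on the data. Define the wealth
\[
R=\prod_{i:\,U_i>\epsilon}\big(1+\ip{\lambda_{U_i}}{Y_i}\big).
\]
Given the arrival times, $\lambda_{U_i}$ depends only on the observations that arrive before $Y_i$. The $Y_i$ are independent and centered, so $\E R=1$.

\subsubsection*{Step 2: A pathwise regret bound}

When $Y_i$ arrives at a time $u=U_i>\epsilon$, the function $F_u$ increases by $g_i(\lambda)=\ip\lambda{Y_i}-\frac c2\ip\lambda{Y_i}^2$. For $\lambda\in\Lambda$ we have $|\ip\lambda{Y_i}|\le\epsilon$, and therefore $g_i(\lambda)\le\log(1+\ip\lambda{Y_i})$. By concavity and the identity $1+c\epsilon=c$,
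\[
g_i(\lambda)\le g_i(\lambda_u)+c\,|\ip{\lambda-\lambda_u}{Y_i}| .
\]
Let $H_i=\sup_{\nu\ne0}\ip\nu{Y_i}^2/N_{U_i}(\nu)$, so that $|\ip\nu{Y_i}|\le\frac12(H_i+N_u(\nu))$ for every $\nu$. Adding \eqref{eq:strong} to the last display gives
\[
\max_\Lambda(F_u+g_i)\le\max_\Lambda F_u+\log\big(1+\ip{\lambda_u}{Y_i}\big)+\frac c2H_i .
\]
We sum over the arrivals. As $\max_\Lambda F_\epsilon=0$, the result is
\begin{equation}\label{eq:pathwise}
\log R\ge\max_\Lambda F_1-\frac c2\sum_{i:\,U_i>\epsilon}H_i .
\end{equation}

\subsubsection*{Step 3: Leverage scores of a random subsample}

Fix the data, fix $i$, and condition on $U_i=u>\epsilon$. Abbreviate $W_j=W_j(u)$ and $\bar W=\bar W(u)$. Let $a$ attain the minimum that defines $h_i(Y)$, and put
\[
z=Y_i-\sum_ja_jY_j,\qquad A=\sum_{j\ne i}a_j^2,\qquad\text{so that}\qquad h_i(Y)=A+a_i^2+\frac{\|z\|^2}\rho .
\]
We transfer this representation of $Y_i$ to the subsample by importance weighting. The new residual is
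\[
z'=Y_i-\sum_{j\ne i}\frac{a_jW_j}{\bar W}Y_j=z+a_iY_i+\sum_{j\ne i}a_j\Big(1-\frac{W_j}{\bar W}\Big)Y_j .
\]
Applying the Cauchy--Schwarz inequality to $\ip\nu{Y_i}=\sum_{j\ne i}(a_jW_j/\bar W)\ip\nu{Y_j}+\ip\nu{z'}$ gives
\[
H_i\le\sum_{j\ne i}\frac{a_j^2W_j}{\bar W^2}+\frac{\|z'\|^2}{\rho'} .
\]
The first term has conditional mean $A/\bar W$.

For the second term, note that the $W_j$ with $j\ne i$ are independent, and that $\operatorname{Var}(W_j)\le\bar W\,\bar W(1)/\epsilon$ by \eqref{eq:weights}. Lemma~\ref{lem:smooth}(i), together with $\rho'\ge\rho\bar W$ and $\rho\ge(DB/\epsilon)^2$, yields
\[
\frac{\E_U[\|z'\|^2\mid U_i=u]}{\rho'}\le\frac{\|z+a_iY_i\|^2}{\rho\bar W}+\frac{D^2B^2A}{\epsilon\rho\bar W}\le\frac{(1+\epsilon^2)(a_i^2+\|z\|^2/\rho)+\epsilon A}{\bar W}.
\]
In the last step we used $(\|z\|+|a_i|B)^2\le(\rho+B^2)(\|z\|^2/\rho+a_i^2)$ and $B^2\le\epsilon^2\rho$. Since $1+\epsilon\le c$, it follows that $\E_U[H_i\mid U_i=u]\le c\,h_i(Y)/\bar W(u)$. Integrating over $u$ and summing over $i$, we obtain from \eqref{eq:weights} that
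\begin{equation}\label{eq:leverage}
\E_U\sum_{i:\,U_i>\epsilon}H_i\le c\,d_\rho(Y)\log\frac1{1-t}.
\end{equation}

\subsubsection*{Step 4: Concluding the proof}

Let $Q(\lambda)=\sum_j\ip\lambda{Y_j}^2+\rho D^2\|\lambda\|_*^2$. For fixed $\lambda$,
\[
\E_UF_1(\lambda)=\frac1c\sum_j\ip\lambda{Y_j}-\frac1{2t}Q(\lambda).
\]
If $v\in\Lambda$, then $\lambda=tv/c\in\Lambda$, and for this choice the right-hand side equals $\frac t{c^2}\big(\sum_j\ip v{Y_j}-\frac12Q(v)\big)$. Thus $\E_U\max_\Lambda F_1\ge tG/c^2$. Combining this with \eqref{eq:pathwise}, \eqref{eq:leverage} and Jensen's inequality,
\[
\E_UR\ge\exp(\E_U\log R)\ge e^{tG/c^2}(1-t)^{c^2d_\rho(Y)/2}.
\]
Since $\E R=1$, the theorem follows.\qed

\section{Conclusion}\label{sec:conclusion}

\subsection{Summary}
For independent observations, maximizing a product of concave functions over $d$ parameters costs no more, in exponential moments, than a gamma variable of shape $d$. This calibrates likelihood ratios in convex models and KL-inf statistics at every sample size, and it gives closed-form empirical Bernstein sets under a single moment bound. In 2-smooth Banach spaces, the same use of a random training set replaces the log-determinant by an empirical effective dimension.

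\subsection{Future work}
We have not found the best exponent in Theorem~\ref{thm:main}, which lies between $d\log2$ and $d$. We also do not know whether $(1-t)^{-d}$ can be replaced by $C^d(1-t)^{-d/2}$ for an absolute constant $C$. Our bounds are of Chernoff type, so they do not attain exact chi-square quantiles. Finally, it would be useful to know which forms of dependence admit regret-free bounds. Markov chains are a natural first case.

\subsection{Applications}
Corollary~\ref{cor:lr} gives likelihood ratio regions for mixture weights with no condition on the overlap of the components. It also covers the tomography of a $q$-level quantum state by nonadaptive measurements of single copies, with $d=q^2-1$ regardless of the number of outcomes. For heavy-tailed bandit arms, whose KL-inf statistics are calibrated through the regret bound in \cite{AKJ}, Corollary~\ref{cor:seq} supplies thresholds of order $\log\log n$. In a reproducing kernel Hilbert space with a bounded kernel, Corollary~\ref{cor:banach} bounds the means of all functions in the space at once. Each bound scales with the sample variance of that function, and $J$ is read off the centered Gram matrix.

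\appendix

\section{Proofs of auxiliary lemmas}

\subsection{Proof of Lemma~\ref{lem:smooth}}
(i) By smoothness, the continuous function $r\mapsto\|x+ry\|^2-D^2r^2\|y\|^2$ is midpoint concave, hence concave. Jensen's inequality proves the claim for one summand. The general case follows by conditioning and induction.

(ii) We have $D^2\|\lambda\|_*^2=\sup_x\{2\ip\lambda x-\|x\|^2/D^2\}$. Testing $\lambda\pm\nu$ against $x\pm y$ and using smoothness,
\[
D^2\|\lambda+\nu\|_*^2+D^2\|\lambda-\nu\|_*^2\ge4\ip\lambda x-\frac{2\|x\|^2}{D^2}+4\ip\nu y-2\|y\|^2 .
\]
The supremum of the right-hand side over $x$ and $y$ is $2D^2\|\lambda\|_*^2+2\|\nu\|_*^2$. So the function in (ii) is midpoint convex, and it is continuous.\qed

\subsection{Proof of Lemma~\ref{lem:dim}}
(i) The choice $a=0$ gives the second bound. For the first, let $\Pi$ be the orthogonal projection of $\R^n$ onto $\{(\ip v{y_j})_j:v\in\X^*\}$. Then $y_i=\sum_j\Pi_{ij}y_j$, and so $d_\rho(y)\le\sum_{i,j}\Pi_{ij}^2=\operatorname{rank}\Pi\le\dim\X$.

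(ii) Let $\Gamma$ be the Gram matrix and $e_i$ the $i$-th coordinate vector. Minimizing $a^\top a+(e_i-a)^\top\Gamma(e_i-a)/\rho$ gives $h_i=[\Gamma(\Gamma+\rho I)^{-1}]_{ii}$. The nonzero eigenvalues of $\Gamma$ and $V$ coincide.

(iii) Let $\tilde y_j=y_j-\bar y$, and let $a$ attain $h_i(\tilde y)$. Centering $a$ does not change $\sum_ja_j\tilde y_j$, so optimality forces $\sum_ja_j=0$. Then
\[
y_i-\sum_j\Big(a_j+\frac1n\Big)y_j=\tilde y_i-\sum_ja_j\tilde y_j,\qquad\sum_j\Big(a_j+\frac1n\Big)^2=\sum_ja_j^2+\frac1n .
\]
Hence $h_i(y)\le h_i(\tilde y)+1/n$.\qed

\section{Remaining proofs}

\subsection{Proof of Corollary~\ref{cor:eb}}

The following deterministic lemma converts a bound on the likelihood ratio into a reweighting of the sample.

\begin{lemma}\label{lem:reweight}
Let $\mathcal C\subseteq[0,\infty)^n$ be convex and contain $(1,\dots,1)$. Suppose that $\prod_iu_i\le e^{n\delta}$ for all $u\in\mathcal C$. Then there is $\phi\in[0,\infty)^n$, with average $\bar\phi$, such that
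\[
\frac1n\sum_i\phi_iu_i\le1\quad\text{for all }u\in\mathcal C,\qquad1-\delta\le\bar\phi\le1,\qquad\frac1n\sum_i(\phi_i-1)^2\le2\delta .
\]
\end{lemma}

\begin{proof}
The set $\mathcal C$ is bounded, because $\prod_i\frac{1+u_i}2\le e^{n\delta}$ on it. Let $u^*$ maximize $\prod_iu_i$ on the closure of $\mathcal C$. The maximum lies in $[1,e^{n\delta}]$, so $r_i=1/u_i^*$ is well defined and $-\frac1n\sum_i\log r_i\le\delta$. First order optimality gives $\frac1n\sum_ir_iu_i\le1$ for all $u\in\mathcal C$. In particular $\frac1n\sum_ir_i\le1$, and so
\[
\frac1n\sum_i(r_i-1-\log r_i)\le\delta .
\]
Set $\phi_i=r_i$ if $r_i\le1$, and $\phi_i=1+\log r_i$ otherwise. Then $\max\{0,1+\log r_i\}\le\phi_i\le r_i$ and $(\phi_i-1)^2\le2(r_i-1-\log r_i)$. The three claims follow.
\end{proof}

Let $Y_i=X_i-\mu$, with average $\bar Y$. For $\phi$ as in the lemma and any $v$, the Cauchy--Schwarz inequality gives
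\begin{equation}\label{eq:decomp}
\bar\phi\,\ip v{\bar Y}=\frac1n\sum_i\phi_i\ip v{Y_i}-\frac1n\sum_i(\phi_i-1)\ip v{Y_i-\bar Y}\le\frac1n\sum_i\phi_i\ip v{Y_i}+\hat\sigma(v)\sqrt{2\delta}.
\end{equation}

(i) Consider the functions
\[
f(y)=1+\ip\lambda y+\beta\big(\|y\|^p/B^p-1\big),\qquad\lambda\in\R^d,\ \beta\ge0,
\]
that are nonnegative on $\R^d$. Their parameters form a convex subset of $\R^{d+1}$, and $\frac1n\sum_i\E f(Y_i)\le1$. By Corollary~\ref{cor:lr}, with probability at least $1-\alpha$ the vectors $(f(Y_i))_{i\le n}$ form a set to which Lemma~\ref{lem:reweight} applies. We work on this event.

Let $\|v\|_*=1$, $a=\frac{p-1}p\delta^{-1/p}$ and $b=\frac1p\delta^{1-1/p}$. Young's inequality gives $z\le a+bz^p$ for $z\ge0$. Hence
\[
f(y)=\frac{a+\ip vy/B+b\|y\|^p/B^p}{a+b}
\]
belongs to the family. For this $f$, the inequality $\frac1n\sum_i\phi_if(Y_i)\le1$ implies
\[
\frac1n\sum_i\phi_i\ip v{Y_i}\le B\big(a(1-\bar\phi)+b\big)\le B(a\delta+b)=B\delta^{1-1/p}.
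\]
Insert this in \eqref{eq:decomp} and divide by $\bar\phi\ge1-\delta$. The same argument applies to $-v$, and the claim follows by homogeneity.

(ii) Apply Corollary~\ref{cor:lr} and Lemma~\ref{lem:reweight} to the functions $1+\ip\lambda y$ that are nonnegative on $K-\mu$. For any $a>\max_{x\in K}\ip v{\mu-x}\ge0$, the function $1+\ip vy/a$ is one of them. Thus $\frac1n\sum_i\phi_i\ip v{Y_i}\le a(1-\bar\phi)$, and \eqref{eq:decomp} gives
\[
\ip v{\bar Y}\le\hat\sigma(v)\sqrt{2\delta}+(1-\bar\phi)\big(a+\ip v{\bar Y}\big).
\]
As $a$ decreases to its lower limit, the last factor tends to $\max_{x\in K}\ip v{\bar X-x}\ge0$. It remains to use $1-\bar\phi\le\delta$.\qed

\subsection{Proof of Corollary~\ref{cor:banach}}

For $j\ge1$, let $t_j$ attain the minimum that defines $\kappa_{j/2}(\alpha w_j)$. If $d_\rho(Y)\le j$ and $G>c^4\kappa_{j/2}(\alpha w_j)$, then the variable in \eqref{eq:banach} with $t=t_j$ exceeds $(\alpha w_j)^{-c^2}\ge1/(\alpha w_j)$. This has probability at most $\alpha w_j$. By Lemma~\ref{lem:dim}(iii), $d_\rho(Y)\le J$. A union bound over $j$ therefore shows that $G\le c^4n\delta$ with probability at least $1-\alpha$. In dimension $d$, Lemma~\ref{lem:dim}(i) allows us to use the single value $j=d$ at level $\alpha$.

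Suppose that $G\le c^4n\delta$. Let $\|v\|_*=1$, with the sign chosen so that $r=\ip v{\bar X-\mu}\in[0,B]$, and put $A=\hat\sigma^2(v)+\rho D^2/n$. For $0<\gamma\le\epsilon/B$, evaluating the supremum in $G$ at $\gamma v$ gives
\[
\gamma r-\frac{\gamma^2}2(r^2+A)\le c^4\delta .
\]
Since $\gamma r\le\epsilon$, we have $\gamma r-\gamma^2r^2/2\ge\gamma r/c$. Hence $r\le c\,(c^4\delta/\gamma+\gamma A/2)$. The choice $\gamma=\min\{\epsilon/B,\ c^2\sqrt{2\delta/A}\}$ yields \eqref{eq:ellipsoid}.\qed

\subsection{Proof of Corollary~\ref{cor:seq}}

(i) The function $\Psi(P)=\sup_\theta\exp\big(tm\int\log f(\theta,x)\,P(dx)\big)$ is convex, and $\Psi(P_n)=e^{tm\ell_n/n}$. By Fact~\ref{fact:reverse} and Corollary~\ref{cor:lr}, with $t$ optimized as in \eqref{eq:kappa},
\[
\Pb\Big(\exists n\ge m:\ \ell_n>\frac nm\,\kappa_d(\alpha')\Big)\le\alpha',\qquad\alpha'\in(0,1).
\]
Apply this with $m=\lceil\eta^{k-1}\rceil$ and $\alpha'=\alpha w_k$, and sum over $k\ge1$. If $k(n)=k$, then $m\le n<\eta m$, which proves the first claim. The second follows because the proof of Corollary~\ref{cor:eb} is deterministic on the event $\ell_n\le n\delta$.

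(ii) For a finitely supported $P$, let $\Sigma_P=\int y\otimes y\,P(dy)$ and
\[
g(P)=\sup_{\|v\|\le\epsilon/B}\Big\{\int\Big(\ip vy-\tfrac12\ip vy^2\Big)P(dy)-\frac\tau2\|v\|^2\Big\},\qquad h(P)=\tr\big[\Sigma_P(\Sigma_P+\tau I)^{-1}\big].
\]
The function $g$ is convex. The function $h$ is concave, because $x\mapsto x/(x+\tau)$ is concave. So $\Psi(P)=e^{tm\,g(P)/c^2}(1-t)^{c^2h(P)/2}$ is convex.

Let $P_n$ be the empirical measure of $Y_1,\dots,Y_n$. With $\rho=n\tau$, we have $G=ng(P_n)$ and $d_\rho(Y)=h(P_n)$. Theorem~\ref{thm:banach} at sample size $m$ gives $\E\Psi(P_m)\le1$. Now repeat the proof of Corollary~\ref{cor:banach} with Fact~\ref{fact:reverse} in place of Markov's inequality. With probability at least $1-\alpha$, it gives $g(P_n)\le c^4\kappa_{J/2}(\alpha w_J)/m$ for all $n\ge m$. This is the bound $G\le c^4n\delta$, from which \eqref{eq:ellipsoid} follows as before.\qed

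\subsection{Proof of Proposition~\ref{prop:exact}}

Let $S=\sum_iY_i$ and $V=\sum_iY_i\otimes Y_i$. The matrix $(V+\rho I)/n$ converges almost surely to the covariance, so $d_\rho(Y)\to d$. The unconstrained maximizer $(V+\rho I)^{-1}S$ has norm $O_\Pb(n^{-1/2})$, so it is feasible with probability tending to one. By the central limit theorem, $2G$ converges in distribution to $\chi_d^2$. Since $c\to1$, the variable in \eqref{eq:banach} converges in distribution to $e^{t\chi_d^2/2}(1-t)^{d/2}$, whose mean is one. Fatou's lemma and Theorem~\ref{thm:banach} conclude the proof.\qed

\end{document}
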